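\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{$k$-Trails: Additive Degree Bounds, Weights, and Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-trail is a homomorphic image of a connected graph of maximum degree at most $k$. Singh and Zenklusen showed how to find, in a weighted graph, a $(2k-1)$-trail that is no heavier than the lightest $k$-trail.

We show that the factor two in the degree can be replaced by an additive constant, at an arbitrarily small loss in weight. For nonnegative weights, a greedy algorithm finds a $(k+2)$-trail within a factor $3$ of the lightest $k$-trail, and a $(k+c)$-trail within a factor $1+1/(c-2)$ for every $c\geq 3$. The guarantee extends to negative weights. We also prove that this trade-off has the right order: for every $\alpha<1/\eu$, all large $k$, and all $1\le c\leq \alpha k$, some factor $1+\Omega(1/c)$ is NP-hard to achieve. In particular, an efficient algorithm that loses nothing in weight needs degree $(1+1/\eu-o(1))k$ unless $\mathrm{P}=\mathrm{NP}$. Finally, with no loss in weight, we show that degrees above $\lfloor 3k/2\rfloor$ can be confined to vertices that have a single preimage.
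\end{abstract}

\section{Introduction}

In network routing, a bound on the number of connections that a node can handle at once need not be a bound on its degree, because the node may be visited several times. This is modeled by \emph{$k$-trails}~\cite{SNM15,SZ18}, in which each visit uses at most $k$ edges. The basic optimization problem is to find a light $k$-trail that spans a given network. We determine, up to a constant factor in the error, how well its weight can be approximated when the bound $k$ is relaxed additively.

We first recall the definitions. The input graph is undirected and connected, has at least two vertices, and may have loops and parallel edges.

\begin{definition}[homomorphic image]
A graph $G=(V,E)$ is a \emph{homomorphic image} of $H=(W,F)$ if there are an onto map $\phi:W\to V$ and a bijection from $F$ to $E$ that sends each edge with ends $x,y$ to an edge with ends $\phi(x),\phi(y)$. We call $H$ a \emph{preimage} of $G$, and the vertices in $\phi^{-1}(v)$ the \emph{copies} of $v$.
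\end{definition}

\begin{definition}[$k$-trail]
A graph is a \emph{$k$-trail} if it has a connected preimage of maximum degree at most $k$. A set $U\subseteq E$ is a \emph{$k$-trail contained in} $G=(V,E)$ if $(V,U)$ is a $k$-trail.
\end{definition}

The closest earlier work is that of Singh and Zenklusen~\cite{SZ18}. They proved that $k$-trails can be recognized in polynomial time, that it is NP-complete to decide whether a graph contains one, and that a graph containing a $k$-trail is itself a $(k+1)$-trail. For arbitrary edge weights, they gave an algorithm that returns a $(2k-1)$-trail whose weight is at most that of every $k$-trail contained in $G$. It is conjectured that $2k-2$ is possible for $k\geq 3$ and nonnegative weights; see~\cite{SNM15,SZ18}. To our knowledge, no constant-factor guarantee on the weight was known for any degree below $2k-1$. Constant factors are known for spanning hierarchies~\cite{MDM14}, where edges may be reused and feasibility is therefore not an issue.

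For spanning trees, the degree bound has to be violated only additively, even with no loss in weight~\cite{Goe06,SL15}. It is natural to ask whether the same holds for $k$-trails. We show that it does not, and that it does once an arbitrarily small loss in weight is allowed.

\subsection{Our results}

Our main result is an additive bound on the degree. Let $w^+(e)=\max\{w(e),0\}$, and set
\[
\varepsilon_2=2,\qquad \varepsilon_c=\frac{1}{c-2}\quad\text{for } c\geq 3 .
\]

\begin{theorem}\label{thm:greedy}
Given $G=(V,E)$, weights $w:E\to\ZZ$, and integers $k,c\geq 2$, one can in polynomial time either conclude that $G$ contains no $k$-trail, or find a $(k+c)$-trail $U$ contained in $G$ such that
\[
w(U)\leq w(U^*)+\varepsilon_c\, w^+(U^*\setminus U)
\]
for every $k$-trail $U^*$ contained in $G$.
\end{theorem}

Let $\OPT_k$ be the minimum weight of a $k$-trail contained in $G$. For nonnegative weights we obtain a $(k+2)$-trail of weight at most $3\,\OPT_k$ and a $(k+3)$-trail of weight at most $2\,\OPT_k$. For every $\varepsilon>0$ we obtain a $(k+2+\lceil 1/\varepsilon\rceil)$-trail of weight at most $(1+\varepsilon)\OPT_k$. None of these factors depends on $k$. The algorithm is combinatorial, and it uses only the order and the signs of the weights.

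The next theorem shows that an error of order $1/c$ is unavoidable.

\begin{theorem}\label{thm:hard}
For every $\alpha\in(0,1/\eu)$ there are $\kappa>0$ and $k_0$ with the following property. Let $k$ and $c\ge 1$ be integers such that
\[
k\geq k_0 \text{ and } c\leq\alpha k,\qquad\text{or}\qquad k\geq 6c+17 .
\]
Given a graph with weights in $\{0,1\}$ that contains a $k$-trail, it is NP-hard to find a $(k+c)$-trail contained in it of weight at most $(1+\kappa/c)\OPT_k$.
\end{theorem}

Hence, for $c\geq 2$ in this range and assuming $\mathrm{P}\neq\mathrm{NP}$, the best achievable factor is $1+\Theta(1/c)$. Moreover, the bound $2k-1$ of~\cite{SZ18} cannot be lowered to $(1+\alpha)k$, for any $\alpha<1/\eu$ and large $k$, without a loss in weight.

Our last result concerns solutions with no loss in weight. It strengthens the guarantee of~\cite{SZ18} at the vertices that have several copies.

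\begin{theorem}\label{thm:exact}
Given $G=(V,E)$, weights $w:E\to\ZZ$, and $k\geq 2$, one can in polynomial time either conclude that $G$ contains no $k$-trail, or find $U\subseteq E$, no heavier than any $k$-trail contained in $G$, together with a connected preimage of $(V,U)$ with the following property. If a vertex has $\lambda$ copies, then each of them has degree at most $k+\lceil (k-1)/\lambda\rceil$.
\end{theorem}

For $k\geq 3$, the conjectured bound $2k-2$ can thus fail in this solution only at vertices with a single copy. We do not settle the conjecture itself. For $k\geq 5$, Theorem~\ref{thm:greedy} gives it up to a factor $1+1/(k-4)$ in the weight. We also leave open whether a constant factor is possible for $c=1$. For $c=0$ no factor is possible, by the NP-completeness result of~\cite{SZ18}.

\subsubsection*{Organization of paper}

Section~\ref{sec:greedy} describes $k$-trails by a family of matroids and proves Theorem~\ref{thm:greedy}. Section~\ref{sec:hard} contains the reduction behind Theorem~\ref{thm:hard}. Theorem~\ref{thm:exact} is proved in Section~\ref{sec:exact}.

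\subsubsection*{Basic terminology}

Every edge has two \emph{ends}, and both ends of a loop are at the same vertex. We write $\delta(v)$ for the set of edges with an end at $v$. For $U\subseteq E$, we write $\deg_U(v)$ for the number of ends at $v$ of edges in $U$. For a vector $x$ and a set $A$, we let $x(A)=\sum_{a\in A}x_a$. A \emph{pendant edge} is an edge leading to a vertex of degree one.

\section{Approximation of minimum weight $k$-trails}\label{sec:greedy}

Each additional copy of a vertex requires one edge beyond those of a spanning tree. The following definition keeps track of these edges.

\begin{definition}[splittable set]
Let $m\in\ZZ_{\geq 0}^V$. A set $U\subseteq E$ is \emph{$m$-splittable} if it contains a spanning tree $T$ of $G$ and pairwise disjoint sets $A_v\subseteq (U\setminus T)\cap\delta(v)$ with $|A_v|=m_v$ for all $v\in V$.
\end{definition}

The next lemma is a form of known facts on connected detachments~\cite{NW85}, and its balancing step is taken from~\cite{SZ18}. We include the short proof.

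\begin{lemma}\label{lem:split}
Let $U\subseteq E$.
\begin{enumerate}[nosep,label=(\roman*)]
\item If $U$ is $m$-splittable, then from $T$ and the sets $A_v$ one can efficiently construct a connected preimage of $(V,U)$ in which each $v$ has $m_v+1$ copies, all of degree at most $\lceil\deg_U(v)/(m_v+1)\rceil$.
\item $U$ is a $k$-trail if and only if it is $m$-splittable for some $m$ with $\deg_U(v)\leq k(m_v+1)$ for all $v\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take each $v$ and each $e\in A_v$, and move one end of $e$ at $v$ to a new copy of $v$. The tree $T$ is untouched, and each new copy is adjacent to an original vertex. So we obtain a connected preimage with the required numbers of copies.

Let $b=\lceil\deg_U(v)/(m_v+1)\rceil\geq 1$. If a copy $x$ of $v$ has degree more than $b$, then another copy $x'$ has degree less than $b$. Choose a path $P$ from $x$ to $x'$. Since $x$ has degree at least two, some edge outside $P$ has an end at $x$. Move this end to $x'$. The graph stays connected because $P$ survives, and the total excess of the degrees over their bounds drops by one. Repeating this step proves (i), and with it the ``if'' part of (ii).

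For the converse, take a connected preimage of maximum degree at most $k$. Order its vertices so that each one except the first has a \emph{parent edge} to an earlier one. For each $v$, put the parent edge of its first copy, if there is one, into $T$, and put the parent edges of its other copies into $A_v$. Every vertex of $G$ but one is then joined in $T$ to a vertex whose first copy comes earlier, so $T$ is a spanning tree. As $v$ has $|A_v|+1$ copies, we have $\deg_U(v)\leq k(|A_v|+1)$.
\end{proof}

For fixed $m$, a lightest $m$-splittable set is easy to find. Let $N_m$ be the matroid on $E$ whose independent sets can be partitioned into a forest and sets $A_v\subseteq\delta(v)$ with $|A_v|\leq m_v$. It is the union of the graphic matroid of $G$ and, for each $v$, of $m_v$ copies of the rank-one matroid whose bases are the single edges of $\delta(v)$. Let $r_m$ be its rank function. Then
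\begin{equation}\label{eq:rank}
U\text{ is $m$-splittable}\quad\Longleftrightarrow\quad r_m(U)=|V|-1+m(V),
\end{equation}
and no set has larger rank.

We use the matroid union theorem~\cite[Chapter~42]{Sch03}. It states that the union of two matroids with rank functions $r$ and $r'$ is a matroid, in which a set $A$ has rank
\begin{equation}\label{eq:union}
\min_{C\subseteq A}\bigl(|A\setminus C|+r(C)+r'(C)\bigr).
\end{equation}
Moreover, independence in a union of matroids can be tested, and a corresponding partition found, in polynomial time.

Fix an order $e_1,e_2,\dots$ of $E$ by nondecreasing weight, and let $E_i=\{e_1,\dots,e_i\}$. The greedy basis of $N_m$ is
\[
B_m=\{e_i : r_m(E_i)>r_m(E_{i-1})\}.
\]
Since $w^+$ is nondecreasing along the order, $B_m$ minimizes $w^+$ among the bases of $N_m$. The greedy bases for different vectors $m$ are nested.

\begin{lemma}\label{lem:nested}
If $m\leq m'$ componentwise, then $B_m\subseteq B_{m'}$.
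\end{lemma}

\begin{proof}
We may assume that $m'$ arises from $m$ by increasing one entry by one. Then $N_{m'}$ is the union of $N_m$ and a matroid of rank one. Let $e_i\in B_m$. By submodularity, $r_m(C\cup\{e_i\})=r_m(C)+1$ for every $C\subseteq E_{i-1}$.

Compare the term of a set $C\subseteq E_i$ in~\eqref{eq:union} for $A=E_i$ with the term of $C\setminus\{e_i\}$ for $A=E_{i-1}$. The former is larger by at least one, whether or not $e_i\in C$. Hence $r_{m'}(E_i)>r_{m'}(E_{i-1})$, that is, $e_i\in B_{m'}$.
\end{proof}

Our algorithm gives a vertex a further copy only when the edges already chosen require it. Let $E^-$ be the set of edges of negative weight.

\begin{enumerate}[nosep]
\item Set $m\gets 0$.
\item\label{step:basis} Set $U\gets B_m\cup E^-$. If $|B_m|<|V|-1+m(V)$, report that $G$ contains no $k$-trail and stop.
\item\label{step:raise} If $\deg_U(v)\leq (k+c)(m_v+1)$ for all $v\in V$, return $U$. Otherwise, increase $m_v$ by one for some vertex $v$ violating this inequality, and go to Step~\ref{step:basis}.
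\end{enumerate}

\smallskip
By Lemma~\ref{lem:nested}, the set $U$ only grows. So the reason for the last increase of $m_v$ remains valid, and whenever $U$ has been computed in Step~\ref{step:basis} we have
\begin{equation}\label{eq:invariant}
\deg_U(v)\geq (k+c)\,m_v+1\qquad\text{for all $v$ with $m_v\geq 1$.}
\end{equation}

The algorithm may give a vertex more copies than an optimal solution does. By~\eqref{eq:invariant}, such a vertex has many edges in $U$ that the optimal solution does not use. The following lemma says that a small share of these edges suffices to provide all the additional copies. Let $\gamma_2=2/3$ and $\gamma_c=1/(c-1)$ for $c\geq 3$, so that $\varepsilon_c=\gamma_c/(1-\gamma_c)$.

\begin{lemma}\label{lem:repair}
Consider $m$ and $U$ in any execution of Step~\ref{step:basis}, and let $U^*$ be a $k$-trail contained in $G$. There is a set $F\subseteq U\setminus U^*$ such that $U^*\cup F$ is $m$-splittable and
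\[
w^+(F)\leq\gamma_c\, w^+(U\setminus U^*).
\]
\end{lemma}

We first derive the main theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Each iteration increases $m(V)$, and the algorithm stops at the latest when $|V|-1+m(V)$ exceeds $|E|$. So it runs in polynomial time.

If $G$ contains a $k$-trail, then by Lemma~\ref{lem:repair} and~\eqref{eq:rank}, the matroid $N_m$ has rank $|V|-1+m(V)$ in every iteration. A report in Step~\ref{step:basis} is therefore correct. A set $U$ returned in Step~\ref{step:raise} is $m$-splittable by~\eqref{eq:rank}, and hence a $(k+c)$-trail by Lemma~\ref{lem:split}.

It remains to bound its weight. Let $U^*$ be a $k$-trail contained in $G$, and let $F$ be given by Lemma~\ref{lem:repair}. The set $U^*\cup F$ contains a basis of $N_m$, so
\[
w^+(U)=w^+(B_m)\leq w^+(U^*)+\gamma_c\,w^+(U\setminus U^*).
\]
Put $\Delta=w^+(U)-w^+(U^*)$. Since $w^+(U\setminus U^*)=\Delta+w^+(U^*\setminus U)$, this inequality reads
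\[
\Delta\leq\gamma_c\bigl(\Delta+w^+(U^*\setminus U)\bigr),
\]
that is, $\Delta\leq\varepsilon_c\,w^+(U^*\setminus U)$. Finally, $U$ contains every edge of negative weight, so $w(U)-w(U^*)\leq\Delta$.
\end{proof}

\subsection*{Providing additional copies and proof of Lemma~\ref{lem:repair}}

By Lemma~\ref{lem:split}, the set $U^*$ is $m^*$-splittable for some $m^*$ with $\deg_{U^*}(v)\leq k(m^*_v+1)$ for all $v$. Let
\[
Z=U\setminus U^*,\qquad d_v=\max\{m_v-m^*_v,0\}.
\]
It suffices to find pairwise disjoint sets $F_v\subseteq Z\cap\delta(v)$ with $|F_v|=d_v$ whose union $F$ satisfies the weight bound. Indeed, these sets avoid $U^*$, so they can be added to the sets $A_v$ that show $U^*$ to be $m^*$-splittable.

If $d_v\geq 1$, then $m^*_v=m_v-d_v$, and~\eqref{eq:invariant} gives
\begin{equation}\label{eq:many}
\deg_Z(v)\geq (k+c)m_v+1-k(m_v-d_v+1)=c\,m_v+1+k(d_v-1).
\end{equation}

We construct a fractional choice of the sets $F_v$. Consider the following system, which has one variable for each $v\in V$ and $e\in Z\cap\delta(v)$:
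\begin{equation}\label{eq:transport}
\sum_{e}y_{v,e}=d_v\quad(v\in V),\qquad \sum_v y_{v,e}\leq 1\quad(e\in Z),\qquad y\geq 0 .
\end{equation}
We call $\sum_v y_{v,e}$ the \emph{load} of $e$. We claim that~\eqref{eq:transport} has a solution in which every edge of positive weight has load at most $\gamma_c$.

Suppose first that $c=2$. If $d_v\geq 1$, then~\eqref{eq:many} and $m_v\geq d_v$ give $\deg_Z(v)\geq 3d_v$. Spread $d_v$ evenly over the ends at $v$ of the edges in $Z$, and let $y_{v,e}$ be the amount received by the ends of $e$ at $v$. Each end receives at most $1/3$, so each load is at most $2/3$.

Now let $c\geq 3$. The set $B_m$ is the union of a forest and sets $A_v\subseteq\delta(v)$ with $|A_v|\leq m_v$. Orient each tree of the forest away from a root, and orient the edges of $A_v$ towards $v$. Then at most $m_v+1$ edges of $B_m$ have their head at $v$.

Call an end of an edge in $Z$ \emph{usable} unless it is the head of an edge of $B_m$. If $d_v\geq 1$, then by~\eqref{eq:many} the number of usable ends at $v$ is at least
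\[
c\,m_v+1-(m_v+1)=(c-1)m_v\geq (c-1)d_v .
\]
Spread $d_v$ evenly over these ends, so that each receives at most $1/(c-1)$. An edge of $Z\cap B_m$ has only one usable end, and hence load at most $1/(c-1)=\gamma_c$. Every other edge of $Z$ has negative weight and load at most $2/(c-1)\leq 1$. This proves the claim.

The solution $y$ satisfies $\sum_{v,e}w^+(e)\,y_{v,e}\leq\gamma_c\,w^+(Z)$. The constraint matrix of~\eqref{eq:transport} is the incidence matrix of a bipartite graph and is therefore totally unimodular. So there is an integral solution $\bar y$ that satisfies the same bound. The sets $F_v=\{e:\bar y_{v,e}=1\}$ are as required. \qed

\section{Hardness of approximation}\label{sec:hard}

We reduce from packing problems. The idea is that each set is represented by a vertex, which can avoid a second copy only by giving up most of its edges, and that sets compete for the edges they can give up.

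Let $\cS$ be a family of $K$-element subsets of a ground set $\Omega$, with repetitions allowed. Assume that each $\omega\in\Omega$ lies in $f_\omega\geq 2$ sets, and that
\[
K\leq k-2,\qquad c\leq k-4 .
\]
We build a graph $G$ as follows.
\begin{itemize}[nosep]
\item Each $S\in\cS$ has a \emph{set vertex} $v_S$ with one loop and $k-2$ pendant edges. The set vertices are joined by a path, called the \emph{backbone}.
\item Each $\omega\in\Omega$ has a path $g_1,\dots,g_{f_\omega}$ of new vertices. These vertices are matched, by edges called \emph{links}, to the $f_\omega$ vertices $v_S$ with $\omega\in S$. Each \emph{inner} vertex $g_2,\dots,g_{f_\omega-1}$ gets $k+c+1$ pendant edges.
\end{itemize}
The pendant edges added above have weight $0$, and all other edges have weight $1$. Since $\sum_\omega f_\omega=K|\cS|$, we have
\begin{equation}\label{eq:L}
L:=2|\cS|-1+\sum_{\omega\in\Omega}(2f_\omega-2)\leq 2(K+1)|\cS| .
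\end{equation}

\begin{lemma}\label{lem:reduction}
The graph $G$ has the following properties.
\begin{enumerate}[nosep,label=(\roman*)]
\item If $X^*\subseteq\cS$ consists of pairwise disjoint sets, then $G$ contains a $k$-trail of weight $L-|X^*|$.
\item Let $U$ be a $(k+c)$-trail contained in $G$, and let $X=\{S\in\cS:\deg_U(v_S)\leq k+c\}$. Then $w(U)\geq L-|X|$, and every subfamily $X'\subseteq X$ covers at least $(K-c-2)|X'|$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), delete from $G$ the loops at the vertices $v_S$ with $S\in X^*$. For each $\omega$, also delete exactly one of its links, namely the one to $v_S$ if $\omega\in S\in X^*$, and an arbitrary one if $X^*$ does not cover $\omega$. The remaining set $U^*$ has weight $L-|X^*|$.

Let $m$ be $1$ on the inner vertices and on the vertices $v_S$ with $S\notin X^*$, and $0$ elsewhere. The former vertices have degree at most $k+c+4\leq 2k$ and at most $k+K+2\leq 2k$, respectively. A vertex $v_S$ with $S\in X^*$ has lost its loop and all its links, so it has degree at most $k$. All other vertices have degree at most two.

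By Lemma~\ref{lem:split}, it remains to see that $U^*$ is $m$-splittable. Put the backbone and the pendant edges into $T$, and assign each remaining loop to its vertex. Consider an element $\omega$ whose deleted link was at $g_i$.
\begin{itemize}[nosep]
\item If $g_i$ is an end of the path of $\omega$, add this path and the link at its other end to $T$. Assign to each inner vertex its own link.
\item If $g_i$ is inner, add to $T$ the links at both ends of the path and all edges of the path except $g_ig_{i+1}$. Assign $g_ig_{i+1}$ to $g_i$, and assign to each other inner vertex its own link.
\end{itemize}
The resulting set $T$ is a spanning tree, and the assigned edges are distinct and lie outside $T$.

For (ii), Lemma~\ref{lem:split} shows that $U$ is $m$-splittable, with a tree $T$ and sets $A_v$, for some $m$ with $\deg_U(v)\leq(k+c)(m_v+1)$. All pendant edges lie in $T$. Thus $m_v\geq 1$ for every inner vertex, and also for every $v_S$ with $S\notin X$. The tree $T$ has weight $|\cS|+\sum_\omega f_\omega-1$, and all edges of the sets $A_v$ have weight one. Hence
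\[
w(U)\geq\Bigl(|\cS|+\sum_\omega f_\omega-1\Bigr)+\sum_\omega(f_\omega-2)+|\cS|-|X|=L-|X| .
\]

Next, root $T$ at a set vertex and fix an element $\omega$. Take the parent edges of $g_1,\dots,g_{f_\omega}$, and one edge of $A_g$ for each inner vertex $g$ among them. These are $2f_\omega-2$ distinct edges of $U$, and none of them is pendant. So they all lie among the $2f_\omega-1$ links and path edges of $\omega$. It follows that $U$ misses at most one link of $\omega$.

If $S\in X$, then $U$ contains at most $c+2$ links at $v_S$, and so it misses at least $K-c-2$ of them. Different missing links belong to different elements, which proves the bound on the coverage of $X'$.
\end{proof}

We apply the lemma to the instances constructed by Feige for maximum coverage.

\begin{theorem}[{Feige~\cite[Theorem~5.3 and its proof]{Fei98}}]\label{thm:feige}
For every $\varepsilon>0$ there are integers $s$ and $f$ for which the following is NP-hard. Given a family of $s$-element subsets of a ground set of size $st$, in which each element lies in at least one and at most $f$ sets, distinguish between the two cases:
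\begin{enumerate}[nosep,label=(\alph*)]
\item some $t$ of the sets partition the ground set;
\item any collection of at most $t$ sets covers at most $(1-1/\eu+\varepsilon)st$ elements.
\end{enumerate}
\end{theorem}

The constants $s$ and $f$ come from the construction in~\cite{Fei98}. It starts from formulas in which every variable occurs five times, and its numbers of provers and of repetitions depend only on $\varepsilon$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We treat the two ranges separately and take the smaller of the two constants $\kappa$.

For the first range, fix $\beta$ with $\alpha<\beta<1/\eu$, and fix $\varepsilon,\eta>0$ such that
\[
1-1/\eu+\varepsilon=(1-\eta)(1-\beta).
\]
Let $s$ and $f$ be given by Theorem~\ref{thm:feige}. Let $K$ be the least multiple of $s$ with $\beta K\geq c+2$. Then $K<(\alpha/\beta)k+2/\beta+s$, so $K\leq k-2$ when $k$ is at least some $k_0=k_0(\alpha)$. This also gives $c\leq k-4$. Moreover, $K+1\leq\Lambda c$ for the constant $\Lambda=3/\beta+s+1$.

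Given an instance of Theorem~\ref{thm:feige}, replace every element by $K/s$ copies and list every set twice. The resulting family $\cS$ consists of $K$-element sets on $Kt$ elements, each of which lies in at least $2$ and at most $2f$ sets. Thus $|\cS|\leq 2ft$, and $L\leq 4\Lambda fct$ by~\eqref{eq:L}.

In case (a), Lemma~\ref{lem:reduction} gives $\OPT_k\leq L-t$. In case (b), let $U$ be any $(k+c)$-trail contained in $G$, and let $X$ be as in Lemma~\ref{lem:reduction}. Choose $X'\subseteq X$ of size $\min\{|X|,t\}$. Counting the elements covered by $X'$, we get
\[
(1-\beta)K|X'|\leq (K-c-2)|X'|\leq(1-\eta)(1-\beta)Kt .
\]
So $|X'|\leq(1-\eta)t<t$, which forces $X'=X$. Therefore $w(U)\geq L-t+\eta t$.

If $\kappa<\eta/(4\Lambda f)$, then $(1+\kappa/c)(L-t)<L-t+\eta t$. An algorithm with factor $1+\kappa/c$ would thus distinguish the two cases. Note that $G$ contains a $k$-trail in both cases, as we may take $X^*=\emptyset$.

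For the range $k\geq 6c+17$, we use that there is a constant $\rho<1$ such that it is NP-hard to find an independent set of at least $\rho$ times the maximum size in a cubic graph~\cite{AK00}. Take a cubic graph with $n$ vertices and independence number $\nu\geq n/4$. Create $q=2c+5$ elements for each edge, and for each vertex form the set of the $K=3q$ elements of its edges. Then $K\leq k-2$ and $c\leq k-4$, and Lemma~\ref{lem:reduction} gives $\OPT_k\leq L-\nu$.

The sets of two adjacent vertices cover at most $5q<2(K-c-2)$ elements. So the family $X$ in Lemma~\ref{lem:reduction} always corresponds to an independent set. By~\eqref{eq:L}, we have $L\leq 44cn\leq 176c\nu$. A $(k+c)$-trail of weight at most $(1+\kappa/c)\OPT_k$ therefore yields an independent set of size at least $\nu-\kappa L/c\geq(1-176\kappa)\nu$. It suffices to take $\kappa=(1-\rho)/176$.
\end{proof}

Every connected spanning subgraph contains all pendant edges, so giving them weight $1$ shifts the weights of all solutions by the same amount. Hence, in the range of Theorem~\ref{thm:hard}, finding a $(k+c)$-trail of weight at most $\OPT_k$ is NP-hard even for unit weights.

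\section{Trails with no loss in weight}\label{sec:exact}

We now prove Theorem~\ref{thm:exact}. As in~\cite{SZ18}, we use iterative relaxation. We apply it to the edges outside a spanning tree, which turns the degree bounds into covering constraints on a matroid basis. The counting argument is that of Kir\'aly, Lau, and Singh~\cite{KLS12}, here with coefficients larger than one.

Let $M$ arise from the cographic matroid of $G$ by replacing each edge $e$ with three parallel elements: an element $e^0$, and the two ends of $e$. A basis $I$ of $M$ contains exactly one element for each edge outside some spanning tree, and no other elements. Put
\[
U(I)=\{e\in E: e^0\notin I\},
\]
and let $m_v(I)$ be the number of ends at $v$ that belong to $I$. Then $U(I)$ is $m(I)$-splittable, and $w(U(I))$ is an affine function of the incidence vector of $I$.

For $v\in V$, define a nonnegative vector $a_v$ on the elements of $M$. Its entry at $e^0$ is the number of ends of $e$ at $v$. Its entry at an end is $k$ if that end is at $v$, and $0$ otherwise. With $b_v=\deg_E(v)-k$, we have
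\begin{equation}\label{eq:cover}
a_v(I)-b_v=k\bigl(m_v(I)+1\bigr)-\deg_{U(I)}(v).
\end{equation}
Since $k\geq 2$, every entry of $\sum_v a_v$ is at most $k$.

Every $k$-trail $U^*$ contained in $G$ equals $U(I)$ for a basis $I$ with $a_v(I)\geq b_v$ for all $v$. To see this, take $T$ and the sets $A_v$ from Lemma~\ref{lem:split}. Choose $e^0$ for $e\notin U^*$, an end at $v$ for $e\in A_v$, and an arbitrary end for each remaining edge of $U^*\setminus T$.

Consider the linear program that minimizes the weight over all points $x$ in the basis polytope of $M$ with $a_v^\top x\geq b_v$ for $v\in Q$, where initially $Q=V$. It can be solved in polynomial time. If it is infeasible, then $G$ contains no $k$-trail. Otherwise, start with $I=\emptyset$ and repeat the following until $M$ has no elements.
\begin{enumerate}[nosep]
\item Compute an optimal extreme point $x$.
\item Delete from $M$ all elements $g$ with $x_g=0$.
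\item For each $g$ with $x_g=1$, add $g$ to $I$, contract it in $M$, and subtract $a_v(g)$ from $b_v$ for every $v$.
\item Remove from $Q$ every $v$ with $b_v\leq k-1$.
\end{enumerate}

\begin{lemma}\label{lem:progress}
Every iteration removes an element from $M$ or a vertex from $Q$.
\end{lemma}

\begin{proof}
Otherwise, $0<x_g<1$ for all $g$ in the current ground set $N$, and $b_v\geq k$ for all $v\in Q$. By the standard uncrossing of matroid constraints~\cite[Chapter~5]{LRS11}, there are a chain $\mathcal{C}$ of nonempty sets with tight rank constraints, with $N\in\mathcal{C}$, and a set $Q'\subseteq Q$ of tight covering constraints, such that the following holds. The incidence vectors of the sets in $\mathcal{C}$, together with the vectors $a_v$ for $v\in Q'$, form a basis of $\mathbb{R}^N$. In particular, $|\mathcal{C}|+|Q'|=|N|$.

The chain partitions $N$ into $|\mathcal{C}|$ nonempty parts. For each part $D$, the number $x(D)$ is an integer smaller than $|D|$. So $x(N)\leq|N|-|\mathcal{C}|=|Q'|$, and
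\[
k|Q'|\leq\sum_{v\in Q'}a_v^\top x\leq k\,x(N)\leq k|Q'| .
\]
Equality holds throughout. As $x$ is positive, $\sum_{v\in Q'}a_v$ must be $k$ times the incidence vector of $N$. This contradicts linear independence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemma~\ref{lem:progress}, the algorithm ends after polynomially many iterations with a basis $I$ of the original matroid. After each iteration, the restriction of $x$ to the remaining elements is feasible for the new program. So $w(U(I))$ is at most the initial optimal value, and hence at most the weight of every $k$-trail contained in $G$.

A constraint is dropped only when its remaining requirement is at most $k-1$, and $a_v$ is nonnegative. Thus $a_v(I)\geq b_v-(k-1)$ for the original values $b_v$. By~\eqref{eq:cover},
\[
\deg_{U(I)}(v)\leq k\bigl(m_v(I)+1\bigr)+k-1\qquad\text{for all }v\in V.
\]
Lemma~\ref{lem:split} now gives the required preimage, in which $v$ has $\lambda=m_v(I)+1$ copies.
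\end{proof}

For large $k$, the smallest degree that can be achieved efficiently with no loss in weight thus lies between $(1+1/\eu-o(1))k$ and $2k-1$, unless $\mathrm{P}=\mathrm{NP}$. Its exact value remains open.

\begin{thebibliography}{99}

\bibitem{AK00}
P.~Alimonti and V.~Kann.
Some APX-completeness results for cubic graphs.
\emph{Theoretical Computer Science}, 237:123--134, 2000.

\bibitem{Fei98}
U.~Feige.
A threshold of $\ln n$ for approximating set cover.
\emph{Journal of the ACM}, 45(4):634--652, 1998.

\bibitem{Goe06}
M.~X. Goemans.
Minimum bounded degree spanning trees.
In \emph{Proceedings of FOCS}, pages 273--282, 2006.

\bibitem{KLS12}
T.~Kir\'aly, L.~C. Lau, and M.~Singh.
Degree bounded matroids and submodular flows.
\emph{Combinatorica}, 32(6):703--720, 2012.

\bibitem{LRS11}
L.~C. Lau, R.~Ravi, and M.~Singh.
\emph{Iterative Methods in Combinatorial Optimization}.
Cambridge University Press, 2011.

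\bibitem{MDM14}
M.~Moln\'ar, S.~Durand, and M.~Merabet.
Approximation of the degree-constrained minimum spanning hierarchies.
In \emph{Proceedings of SIROCCO}, pages 96--107, 2014.

\bibitem{NW85}
C.~St.~J.~A. Nash-Williams.
Connected detachments of graphs and generalized Euler trails.
\emph{Journal of the London Mathematical Society (2)}, 31:17--29, 1985.

\bibitem{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{SNM15}
A.~Seb\H{o}, A.~Newman, and M.~Moln\'ar.
Travelling salesmen on bounded degree trails.
Routing and Network Design Workshop, Bonn, 2015. hal-01420333.

\bibitem{SL15}
M.~Singh and L.~C. Lau.
Approximating minimum bounded degree spanning trees to within one of optimal.
\emph{Journal of the ACM}, 62(1), 2015.

\bibitem{SZ18}
M.~Singh and R.~Zenklusen.
$k$-Trails: recognition, complexity, and approximations.
\emph{Mathematical Programming}, 172:169--189, 2018. arXiv:1512.01781.

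\end{thebibliography}

\end{document}
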